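\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\mM}{\mathfrak m}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Y}{\mathcal Y_\varepsilon}
\newcommand{\ep}{\varepsilon}
\newcommand{\es}{\varepsilon_{\mathrm{sat}}}
\newcommand{\gap}{\lambda_{\mathrm{gap}}}
\newcommand{\Ir}{I_{\mathrm{rel}}}
\newcommand{\g}{\gamma}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\tv}{\tilde v}
\newcommand{\one}{\mathbf 1}
\newcommand{\sI}{\mathsf I}
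\newcommand{\sJ}{\mathsf J}
\newcommand{\sB}{\mathsf B}
\newcommand{\sH}{\mathsf H}

\begin{document}

\title[The Landau-Fermi-Dirac equation up to saturation]{Entropy production and long time dynamics for the Landau-Fermi-Dirac equation up to saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Cercignani's conjecture for the Landau-Fermi-Dirac operator with hard potentials, for every quantum parameter $\ep$ below the saturation threshold $\es$. The constant depends only on the mass, the temperature and $\ep$. It vanishes like $(1-\ep/\es)^{1/2}$ and is optimal up to a numerical factor. No distance to the Pauli bound and no higher moment is assumed. As a consequence, every initial datum of finite energy other than the Fermi ball launches a solution which relaxes exponentially fast to the Fermi-Dirac statistics. For the regular solutions of Alonso, Bagland and Lods, relaxation takes place at the rate of the spectral gap itself.
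\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
This paper deals with the spatially homogeneous Landau-Fermi-Dirac (LFD) equation
\begin{equation}\label{LFD}
\partial_tf=\nabla\cdot\int_{\R^3}a(v-v_*)\big(F_*\nabla f-F\,(\nabla f)_*\big)\dd v_*,\qquad F=f(1-\ep f),\qquad f(0)=f_0 .
\end{equation}
Here $a(z)=|z|^\g(|z|^2\mathbf{Id}-z\otimes z)$, a star denotes evaluation at $v_*$, and $\ep>0$ is the quantum parameter. Hard potentials correspond to $0<\g\le1$ and Maxwell molecules to $\g=0$. The flow preserves the Pauli bound, the mass, the momentum and the energy. Given $\varrho,E>0$, we therefore work in the class $\Y$ of functions such that
$$0\le f\le\ep^{-1},\qquad \int_{\R^3}f\,\big(1,v,|v|^2\big)\,\dd v=(\varrho,0,3\varrho E).$$
The threshold of the problem is
$$\es=\frac{4\pi}{3}\frac{(5E)^{3/2}}{\varrho}.$$
If $\ep>\es$, the class $\Y$ is empty. If $\ep=\es$, it consists of the \emph{Fermi ball}, which is $\ep^{-1}$ times the indicator function of a ball. If $\ep<\es$, it contains exactly one Fermi-Dirac statistics
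$$\M(v)=\frac{\ep^{-1}}{1+\exp(\beta|v|^2/2-\mu_\ep)},\qquad \beta>0,\quad\mu_\ep\in\R,$$
see \cite[Proposition 3]{Lu}. We measure the distance to saturation by
$$\tau=(1-\ep/\es)^{1/2}\in(0,1).$$

\subsection{Mathematical difficulty and contribution}
The diffusion matrix $a*F$ vanishes whenever $\ep f$ is an indicator function. This degeneracy has so far confined the quantitative theory to warm gases.

Building on the Cauchy theory of Bagland \cite{Bag} and the spectral analysis of Lemou \cite{Lem}, Alonso, Bagland and Lods proved convergence to $\M$, without a rate, for non degenerate data \cite[Theorem 4.2]{ABL}. Their main result \cite[Theorem 1.5]{ABL} is an exponential rate for $\ep$ small enough. Their spectral estimate alone requires $\ep<0.61\,E^{3/2}/\varrho$, whereas $\es\approx46.8\,E^{3/2}/\varrho$. Together with Desvillettes \cite{ABDL}, they later obtained a linear entropy-entropy production inequality under the hypothesis
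\begin{equation}\label{kappa}
\inf_v\,(1-\ep f)\ge\kappa_0>0 .
\end{equation}
Its constant involves a higher moment and concentration bounds, and is positive only if $\ep\|f\|_\infty$ is small. Explicit rates up to $\es$ are listed there as an open problem. Borsoni \cite{Bor} transfers classical inequalities to fermions, again under \eqref{kappa}, and Desvillettes \cite{D24} gives further estimates of the Fisher information for hard potentials.

Cold data were recently treated by Alonso and Lods \cite{AL} for the Fermi-Dirac-Fokker-Planck equation of \cite{CLR}. They show that \eqref{kappa} appears after some time. Their argument uses $L^1$-contraction and a comparison principle, which are not available for \eqref{LFD}. For the inhomogeneous Coulomb equation, Golding and Henderson \cite{GH} prove desaturation on compact sets of times and velocities.

Our approach does not go through \eqref{kappa}. We prove a functional inequality which remains valid arbitrarily close to indicator functions. The reason is that, on a thin transition layer, the smallness of $F$ is compensated by the size of $\nabla f/F$. Two ideas make this quantitative. First, we compare $f$ with a Fermi-Dirac statistics whose temperature is read off $F$, and not off $f$. Second, the natural logarithmic Sobolev inequality for the Fermi-Dirac entropy is false without \eqref{kappa}, but it becomes true after adding an angular term which the LFD entropy production controls.

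\subsection{Notations}
We set $z=v-v_*$, $\jv=(1+|v|^2)^{1/2}$ and $\|f\|_{L^p_s}^p=\int|f|^p\jv^s$, and $H^k_s$ is the Sobolev space built on $L^2_s$. The Boltzmann and Fermi-Dirac entropies are
$$H(f)=\int f\log f,\qquad \Sc_\ep(f)=-\frac1\ep\int\big[\ep f\log(\ep f)+(1-\ep f)\log(1-\ep f)\big],$$
and we write $\Sc=\Sc_\ep$. The relative entropy is
$$\HH(f|g)=\frac1\ep\int k(\ep f,\ep g),\qquad k(p,p')=p\log\frac p{p'}+(1-p)\log\frac{1-p}{1-p'} .$$
On $\Y$ one has $\HH(f|\M)=\Sc(\M)-\Sc(f)$. For $f\in W^{1,1}_{\rm loc}$, let $X=\nabla f/F$ where $F>0$ and $X=0$ elsewhere, so that $\nabla f=FX$ almost everywhere. The entropy production is
$$\mathscr D(f)=\frac12\iint|z|^\g FF_*|q|^2\,\dd v\,\dd v_*\in[0,\infty],\qquad q=z\times(X-X_*).$$

Let $\mM=\M(1-\ep\M)$, and let $\mathbb P$ be the orthogonal projection of $L^2(\mM)$ onto the span of $1,v_1,v_2,v_3,|v|^2$. The spectral gap $\gap$ of the linearized operator is the largest constant such that
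\begin{equation}\label{defgap}
\mathcal D(h):=\frac12\iint|z|^\g\,\mM\,\mM_*\,|z\times(\nabla h-\nabla h_*)|^2\ge\gap\|h-\mathbb Ph\|^2_{L^2(\mM)}
\end{equation}
for all $h\in C_c^\infty$. By truncation and mollification, \eqref{defgap} extends to Lipschitz functions and to polynomials, and it suffices to test it on $h\in C^\infty_c$ with $\mathbb Ph=0$.

Put $\bm b=\nabla\cdot a=-2|z|^\g z$. A \emph{weak solution} is a weakly continuous curve in $\Y$ such that $F\in L^1_{\rm loc}([0,\infty);L^1_{2+\g})$ and, for all $\varphi\in C_c^\infty(\R^3)$,
\begin{equation}\label{weak}
\frac{\dd}{\dd t}\int f\varphi=\iint fF_*\big[a(z):\nabla^2\varphi+\bm b(z)\cdot(\nabla\varphi-\nabla\varphi_*)\big].
\end{equation}

\subsection{Main results}
Our first result is the analogue of Cercignani's conjecture for the LFD operator.

\begin{theo}\label{th:cerc}
There is a numerical constant $c_\star>0$ with the following property. For all $\g\in[0,1]$, $\varrho,E>0$, $\ep\in(0,\es)$ and $f\in\Y\cap W^{1,1}_{\rm loc}$,
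\begin{equation}\label{cerc}
\mathscr D(f)\ge\lambda_\star\,\HH(f|\M),\qquad \lambda_\star:=c_\star\,\varrho\,E^{\g/2}\Big(1-\frac{\ep}{\es}\Big)^{1/2}.
\end{equation}
\end{theo}

The constant $c_\star$ can be computed from the proof, but it is very small and we do not track it. The dependence on all the parameters is sharp.

\begin{theo}\label{th:gap}
There is a numerical constant $C$ such that, in the same range of parameters,
$$\lambda_\star\le\inf\Big\{\frac{\mathscr D(f)}{\HH(f|\M)}\;;\;f\in\Y\cap W^{1,1}_{\rm loc},\ f\ne\M\Big\}\le2\gap\le C\lambda_\star .$$
\end{theo}

Turning to the dynamics, recall the hypothesis on the initial datum made in \cite{ABL}:
\begin{equation}\label{hyp}
0\le f_0\in L^1_{s_\g},\quad s_\g=\max\{2+\tfrac{3\g}2,4-\g\},\qquad \ep_0^{-1}:=\|f_0\|_\infty<\infty,\qquad\Sc_{\ep_0}(f_0)>0 .
\end{equation}
It implies $\ep_0<\es$. For $\ep\in(0,\ep_0]$, we call \emph{regular solution} the solution constructed in \cite{ABL}, whose properties are recalled in Theorem \ref{th:ABL}.

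\begin{theo}\label{th:relax}
Let $\g\in(0,1]$ and $\ep\in(0,\es)$. For every $f_0\in\Y$ there is a weak solution to \eqref{LFD} such that, for all $t\ge0$,
\begin{equation}\label{decay}
\HH(f(t)|\M)\le e^{-\lambda_\star t}\,\HH(f_0|\M),\qquad
\int|f(t)-\M|\Big(1+\frac{|v|^2}{E}\Big)\le C\sqrt{\varrho\,\HH(f_0|\M)}\;e^{-\lambda_\star t/2},
\end{equation}
where $C$ is numerical. Every regular solution satisfies \eqref{decay}.
\end{theo}

\begin{rmq}
Theorem \ref{th:relax} covers $f_0=\ep^{-1}\one_\Omega$ when $\Omega$ is not a ball. Since $F=0$ for such a datum, $f(t)\equiv f_0$ is also a weak solution. Uniqueness therefore fails for these data, and \eqref{decay} cannot hold for every weak solution.
\end{rmq}

For regular solutions the rate improves to that of the linearized flow.

\begin{theo}\label{th:rate}
Let $\g\in(0,1]$ and let $f_0$ satisfy \eqref{hyp} and have zero momentum. There is a constant $C_0$, depending only on $f_0$ and $\g$, such that for every $\ep\in(0,\ep_0]$ the regular solution satisfies
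$$\|f(t)-\M\|_{L^1_2}\le C_0\,e^{-\gap t},\qquad t\ge0 .$$
\end{theo}

Compared with \cite[Theorem 1.5]{ABL}, Theorem \ref{th:rate} removes the smallness of $\ep$ and the hypothesis $f_0\in L^2_k$. Its rate is the spectral gap itself, instead of any number below a lower bound for the gap. The prefactor is still independent of $\ep$. For data outside \eqref{hyp} we prove only \eqref{decay}, whose rate has the same order by Theorem \ref{th:gap}.

\subsection{Organization of the paper}
Section \ref{sec:fisher} bounds suitable Fisher informations by the entropy production. Section \ref{sec:lsi} contains the logarithmic Sobolev inequality. Theorems \ref{th:cerc} and \ref{th:gap} are proved in Section \ref{sec:cerc}, Theorem \ref{th:relax} in Section \ref{sec:relax}, and Theorem \ref{th:rate} in Section \ref{sec:rate}. Elementary bounds on Fermi-Dirac statistics are gathered in Appendix \ref{app}.

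The substitution $f(t,v)=\varrho E^{-3/2}\tilde f(\varrho E^{\g/2}t,v/\sqrt E)$ replaces $\ep$ by $\ep\varrho E^{-3/2}$ and leaves $\tau$ unchanged. \emph{From now on we assume $\varrho=E=1$.} Except in Sections \ref{sec:relax} and \ref{sec:rate}, the letters $c,C$ denote positive numerical constants.

\section{Entropy production and Fisher information}\label{sec:fisher}

Fix $f\in\Y\cap W^{1,1}_{\rm loc}$. Since $\min(1,|z|)\le|z|^\g$, it is enough to work with
$$D:=\frac12\iint\min(1,|z|)\,FF_*|q|^2\le\mathscr D(f),\qquad K:=8+D,$$
and we assume $D<\infty$. A two-valued function in $W^{1,1}_{\rm loc}$ is constant, so $F\not\equiv0$. We write $F(\Omega)=\int_\Omega F$ and
$$Z=\int F\le1,\qquad u=\frac1Z\int Fv,\qquad\tv=v-u,\qquad P=\int F\,\tv\otimes\tv,\qquad I=\int F|X|^2 .$$
The eigenvalues of $P$ are $P_1\ge P_2\ge P_3>0$, and $\tr P\le3$. For a line $\ell$, let $d_\ell$ be the distance to $\ell$ and $\vartheta_\ell=d_\ell^2\min(1,d_\ell)$.

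\subsection{Control of concentration}

\begin{lem}\label{lem:K}
One has $I<\infty$ and
\begin{equation}\label{K}
\iint\min(1,|z|)\,FF_*|z\times X|^2\le K .
\end{equation}
Moreover, there is a line $\ell$ such that
\begin{equation}\label{line}
I\int F\vartheta_\ell\le2K,\qquad\int_{d_\ell>\eta}|\nabla f|\le(2K)^{1/2}\eta^{-3/2}\quad\text{for all }\eta\in(0,1].
\end{equation}
\end{lem}

\begin{proof}
For the line $\ell=v+\R X(v)$ we have
\begin{equation}\label{pt}
\min(1,|z|)\,|z\times X|^2\ge|X|^2\,\vartheta_\ell(v_*).
\end{equation}
Choose three non collinear points $w_j$ with $\int\min(1,|v-w_j|)F|q(v,w_j)|^2\dd v<\infty$. As $F\in L^1_2$, the same holds with $(v-w_j)\times X$ in place of $q(v,w_j)$. Since $\inf_\ell\sum_j\vartheta_\ell(w_j)>0$, \eqref{pt} gives $I<\infty$. In particular $\jv\nabla f\in L^1$.

Let $\omega(r)=\min(1,r)\min(1,(2-r/R)_+)$ with $R>1$, and $a_R=\omega(|z|)(|z|^2\mathbf{Id}-z\otimes z)$. Expanding the square,
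$$D\ge\iint\omega\,FF_*|z\times X|^2-\iint a_R\nabla f\cdot\nabla f_* .$$
After two integrations by parts, the last integral equals $2\iint(3\omega+|z|\omega')ff_*\le8$. Letting $R\to\infty$ gives \eqref{K}. By \eqref{pt}, $I\inf_\ell\int F\vartheta_\ell\le K$. This and the Cauchy-Schwarz inequality give \eqref{line}.
\end{proof}

Integrations by parts and Jensen's inequality now yield
\begin{equation}\label{ibp}
\int FX=0,\qquad\int FX\otimes\tv=-\mathbf{Id},\qquad ZI\ge\|\nabla f\|_{L^1}^2\ge\Big(2\int\frac f{|v|}\Big)^2\ge1 .
\end{equation}

\begin{prop}\label{prop:conc}
One has $\|f\|_{L^{3/2}}\le CK^2$.
\end{prop}

\begin{proof}
By the Sobolev inequality and the Pauli bound, $\|f\|_{L^{3/2}}\le C\min((ZI)^{1/2},\ep^{-1/3})$. It is thus enough to show that $ZI\le CK^4$ or $\ep^{-1}\le CK^{9/4}$.

\smallskip\noindent\emph{Case 1: $\tr P\ge Z/64$.} Let $K_0=\iint FF_*|z\times X|^2$. In an eigenbasis of $P$, \eqref{ibp} gives $\int FX_i^2\ge1/P_i$, and $K_0\ge\int FX\cdot(\tr P-P)X$. Hence
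$$K_0\ge(P_2+P_3)I,\qquad K_0\ge P_1\int F(X_2^2+X_3^2)\ge\frac{4P_1}{P_2+P_3},$$
so that $K_0^2\ge I\tr P\ge ZI/64$. On the other hand, \eqref{K} gives $K_0\le K/\delta+\delta^2ZI$ for $\delta\le1$. The choice $\delta=\frac14(ZI)^{-1/4}$ shows that $ZI\le(64K)^4$.

\smallskip\noindent\emph{Case 2: $\tr P<Z/64$.} The ball $B=B(u,\frac14)$ satisfies $F(B)\ge\frac34Z$. Let $w\in B$ be the barycenter of $F\one_B$, let $r=|v-w|$, and let $S_s=\{r=s\}$. Then $\int Fr^2\le Z/8$. Restricting \eqref{K} to $v_*\in B$ and $r>1$, we find $\frac38Z\int_{r>1}F|(v-w)\times X|^2\le K$. Therefore
$$\int_{r>1}r\,|(v-w)\times\nabla f|\le K^{1/2}.$$
Put $\mathcal E=\int fr^2\ge3$. Since $f=F+\ep f^2$, we have $\int_{r>1}\ep f^2r^2\ge\mathcal E-\frac98\ge\mathcal E/2$. Let $\Theta=\operatorname{ess\,sup}_{s>1}\int_{S_s}\ep f$. Then $\ep\|f\|_{L^2(S_s)}\le\Theta^{1/2}$ for a.e.\ $s>1$. The Sobolev inequality on the sphere reads
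$$\|f\|_{L^2(S_s)}\le\frac Cs\int_{S_s}\big(|(v-w)\times\nabla f|+f\big).$$
Multiplying these two bounds and integrating against $s^2\dd s$, we get $\mathcal E\le C\Theta^{1/2}(K^{1/2}+\mathcal E^{1/2})$. Thus
\begin{equation}\label{Theta}
\Theta\ge c/K .
\end{equation}

Let $\ell$ be the line in \eqref{line}. If $d_\ell(w)\ge\frac34$, then $d_\ell\ge\frac14$ on $B$, and \eqref{line} gives $ZI\le CK$. Otherwise, for $\eta\le\frac1{16}$ and $s\ge1$, the tube $\{d_\ell<2\eta\}$ stays within distance $\frac78$ of the axis through $w$ parallel to $\ell$. It therefore meets $S_s$ in a set of area at most $C\eta^2$. With $\chi=\min(1,(d_\ell/\eta-1)_+)$, we have $\int_{S_s}f\chi\le\int|\nabla(f\chi)|$, and \eqref{line} yields
$$\Theta\le C\eta^2+\ep\big((2K)^{1/2}\eta^{-3/2}+\eta^{-1}\big).$$
Taking $\eta$ a small multiple of $K^{-1/2}$ and using \eqref{Theta}, we obtain $\ep^{-1}\le CK^{9/4}$.
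\end{proof}

\subsection{Relative Fisher information}
The inverse temperature attached to $F$ is $b=3/\tr P\ge1$. Set
$$Y=X+b\tv,\qquad\Ir=\int F|Y|^2=I-3b ,$$
and notice that $q=z\times(Y-Y_*)$. The next lemma is a variant of the computation of Desvillettes and Villani for Maxwell molecules \cite{DV2}, see also \cite{D15,ABDL}. What matters here is that the two velocities may have different distributions.

\begin{lem}\label{lem:bip}
If $0\le G\le F$, then $\displaystyle\iint FG_*|q|^2\ge\frac{\Ir}{10}\,\inf_\ell\int Gd_\ell^2$.
\end{lem}

\begin{proof}
We may assume that $G\not\equiv0$ and that the left-hand side is finite. Let $\bm e_*$ and $\bm\xi_*$ be $v_*$ and $X_*$ minus their respective $G$-averages. Up to a function of $v$ and a function of $v_*$, the vector $-q$ equals $\tv\times\bm\xi_*+\bm e_*\times X$. By \eqref{ibp}, the latter has zero mean in each variable. Orthogonality in $L^2(F\otimes G)$ then gives
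$$\iint FG_*|q|^2\ge\int G_*\Lambda(\bm e_*),\qquad\Lambda(\bm e):=\min_{\bm\xi\in\R^3}\int F|\tv\times\bm\xi+\bm e\times X|^2 .$$
Write $X=X^\perp-P^{-1}\tv$. By \eqref{ibp}, $X^\perp$ is orthogonal to affine functions in $L^2(F)$. In an eigenbasis of $P$, with $\{i,j,l\}=\{1,2,3\}$,
$$\int F|\tv\times\bm\xi-\bm e\times P^{-1}\tv|^2=\sum_l\Big[P_i\Big(\xi_l+\frac{e_l}{P_i}\Big)^2+P_j\Big(\xi_l+\frac{e_l}{P_j}\Big)^2\Big].$$
Minimizing over $\bm\xi$, we obtain
$$\Lambda(\bm e)=\int F|\bm e\times X^\perp|^2+\sum_l\lambda_le_l^2,\qquad\lambda_l=\frac{(P_i-P_j)^2}{P_iP_j(P_i+P_j)} .$$
The number $\lambda_l$ lies between $(P_i^{-1/2}-P_j^{-1/2})^2$ and twice this quantity. Hence $\lambda_l\le4(\lambda_i+\lambda_j)$, and any two of the $\lambda_l$ add up to at least one fifth of their total. Furthermore,
$$\Ir-\int F|X^\perp|^2=\sum_l\frac1{P_l}-\frac9{\tr P}=\sum_l\frac{P_i+P_j}{\tr P}\,\lambda_l\le\sum_l\lambda_l .$$
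It follows that $\Lambda(\bm e)+\Lambda(\bm e')\ge\Ir/5$ for every orthonormal pair $\bm e,\bm e'$. Let $P_1'\ge P_2'\ge P_3'$ be the eigenvalues of $\int G_*\bm e_*\otimes\bm e_*$. Using its two leading eigenvectors, we get $\int G_*\Lambda(\bm e_*)\ge P_2'\Ir/5$. Finally, $\inf_\ell\int Gd_\ell^2=P_2'+P_3'\le2P_2'$.
\end{proof}

As in \cite{DV2}, we pass to hard potentials by discarding small relative velocities. Here the error is bounded by $\Ir$, so it can be absorbed. Since $F$ may be concentrated, we also cap its mass on the cells of a grid.

\begin{lem}\label{lem:rig}
Let $\eta\in(0,1]$ be such that $\int_{d_\ell>\eta}f\ge\frac12$ for every line $\ell$. Then $\Ir/I\le CD/\eta$.
\end{lem}

\begin{proof}
Let $p=\inf_\ell\int_{d_\ell>\eta}Fd_\ell^2$. Given $\ell$, let $y$ be $v$ minus its projection on $\ell$. The field $(1-\eta^2/|y|^2)_+\,y$ has divergence $2\cdot\one_{d_\ell>\eta}$. Integrating it against $\nabla f=FX$ shows that $pI\ge1$.

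Put $\delta=\eta/13$ and consider a randomly translated grid of cubes of diameter $\delta$. It separates $v$ from $v_*$ with probability at most $\min(1,3|z|/\delta)\le\frac3\delta\min(1,|z|)$. We can thus fix a grid for which the integral of $FF_*|q|^2$ over separated pairs is at most $6D/\delta$.

Let $\zeta=4p/\eta^2$, and define $G=\min(1,\zeta/F(Q))\,F$ on each cube $Q$. We claim that $\int Gd_\ell^2\ge p$ for every line $\ell$. This is clear if $G=F$ on $\{d_\ell>\eta\}$. If not, some cube $Q$ meeting this set has $G(Q)=\zeta$, and $d_\ell\ge\eta/2$ on $Q$, which proves the claim. Next,
$$\iint_{Q\times Q}FG_*|q|^2\le\delta^2\min\Big(1,\frac\zeta{F(Q)}\Big)\iint_{Q\times Q}FF_*|Y-Y_*|^2\le2\delta^2\zeta\int_QF|Y|^2 .$$
Summing over $Q$ and using Lemma \ref{lem:bip}, we find $\frac1{10}p\Ir\le6D/\delta+\frac8{169}p\Ir$. Hence $p\Ir\le120D/\delta$, and we conclude with $p\ge1/I$.
\end{proof}

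\begin{prop}\label{prop:small}
There is a numerical constant $c_0\in(0,1]$ such that, if $D\le c_0$, then
$$\Ir\le CbD,\qquad\int(1+|\tv|)\,|\tv\times\nabla f|\le CD^{1/2},\qquad|u|\le C .$$
\end{prop}

\begin{proof}
For $D\le1$, Proposition \ref{prop:conc} gives $\int_{d_\ell\le\eta}f\le\frac3{16}+C\eta^{2/3}$, where the first term bounds the mass outside $B(0,4)$. Lemma \ref{lem:rig} thus applies with a numerical $\eta$. If $c_0$ is small, then $\Ir\le I/2$, so that $I\le6b$ and $\Ir\le CbD$. Together with \eqref{ibp}, this gives
\begin{equation}\label{three}
\Ir\tr P\le CD,\qquad I\tr P\le18,\qquad\tr P\le18Z .
\end{equation}

Since $\tv\times\nabla f=F\,\tv\times Y$, we first get $\int|\tv\times\nabla f|\le(\Ir\tr P)^{1/2}\le CD^{1/2}$. Next, $\tv$, $Y$ and $\tv\times Y$ have zero $F$-average, so $\int F_*q\,\dd v_*=Z\,\tv\times Y$. Let $\Omega=\{|\tv|\ge1\}$, which satisfies $F(\Omega)\le\tr P$. Splitting according to whether $|z|\ge1$ or not,
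$$Z\int_{|\tv|\ge2}F|\tv\times Y|^2\le\iint_{|\tv|\ge2}FF_*|q|^2\le2D+\iint_{\Omega\times\Omega}FF_*|Y-Y_*|^2\le2D+2\Ir\tr P .$$
By the Cauchy-Schwarz inequality and \eqref{three}, $\int_{|\tv|\ge2}|\tv||\tv\times\nabla f|\le CD^{1/2}$. This proves the second estimate.

Finally, $s\int_{|\tv|=s}f\le\int|\tv||\nabla f|\le\sqrt{18}$ for a.e.\ $s$. At least half of the mass lies in $B(0,\sqrt6)$, where $\big||\tv|-|u|\big|\le\sqrt6$. If $|u|>\sqrt6$, it follows that $\frac12\le2\sqrt6\sqrt{18}/(|u|-\sqrt6)$, which bounds $|u|$.
\end{proof}

\section{A logarithmic Sobolev inequality}\label{sec:lsi}

Let $G_b$ be the Fermi-Dirac statistics of mass one, centered at the origin, with inverse temperature $b$. The inequality $\HH(f|G_b)\le C\int F|X+bv|^2$ is false, even for $\ep=b=1$. Indeed, let $f$ equal $1$ on a ball centered at distance $R$ from the origin, and let $\arcsin\sqrt f$ decrease linearly to $0$ across a layer of width $1/R$. The left-hand side is then of order $R^2$ and the right-hand side of order $R$. An angular term restores the inequality.

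\begin{prop}\label{prop:lsi}
Let $\ep<\es$ and $b\ge1$. Let $f\in L^1_2\cap W^{1,1}_{\rm loc}$ have mass one, with $0\le f\le\ep^{-1}$ and $\int F|X|^2<\infty$. Set $m_1=\int f|v|$ and $A=\int(1+|v|)|v\times\nabla f|$. Then
$$\HH(f|G_b)\le C(1+m_1^2)\Big(\int F|X+bv|^2+bA^2\Big).$$
\end{prop}

\subsection{The inequality along a ray}
For $x>0$ and $\nu\in[-\infty,\infty)$, let
$$N_\nu(x)=\frac1{1+e^{x-\nu}},\qquad n(\nu)=\int_0^\infty N_\nu\,x^{1/2}\dd x,\qquad\sH(\phi|\phi')=\int_0^\infty k(\phi,\phi')\,x^{1/2}\dd x .$$
We freely use the bounds of Lemma \ref{lem:fermi} on $n$.

\begin{lem}\label{lem:ray}
Let $\theta\in H^1_{\rm loc}((0,\infty))$ take values in $[0,\frac\pi2]$. Put $\phi=\sin^2\theta$ and $\xi=2\theta'+\sin\theta\cos\theta$, and assume that
$$\sI=\int_0^\infty\xi^2x^{3/2}\dd x,\qquad\rho=\int_0^\infty\phi\,x^{1/2}\dd x,\qquad\rho_1=\int_0^\infty\phi\,x\,\dd x$$
are finite. For $\mu\in\R$, set $\bar\rho=n(\mu)$, $L=1+\bar\rho^{2/3}$ and $\sJ=\sI+(\rho-\bar\rho)^2/\bar\rho$. Then, for a numerical constant $c_1\in(0,\frac14]$,
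$$\sH(\phi|N_\mu)\le CL\sJ+C\,\frac{\rho_1^2}{\bar\rho}\,\one_{\{\sJ>c_1\bar\rho\}} .$$
\end{lem}

\begin{proof}
\emph{Step 1: pointwise bounds.} Let $\sB=\sI+3\rho$. We have $\phi'=\xi\sqrt{\phi(1-\phi)}-\phi(1-\phi)\le\frac12\xi^2-\frac12\phi(1-\phi)$. Integrating $(\phi x^{3/2})'$, we get
\begin{equation}\label{R1}
\phi\,x^{3/2}\le\frac\sB2,\qquad\int_0^\infty\phi(1-\phi)\,x^{3/2}\dd x\le\sB .
\end{equation}
The function $\theta_\nu=\arcsin\sqrt{N_\nu}$ solves $2\theta_\nu'+\sin\theta_\nu\cos\theta_\nu=0$. Hence $w=\theta-\theta_\nu$ satisfies $2|w'|\le|\xi|+|w|$, and Gronwall's lemma gives
\begin{equation}\label{R2}
|w(x)|\le e^{x_0/2}\big(|w(x_0)|+x^{-1/4}\,\sI^{1/2}\big),\qquad0<x\le x_0 .
\end{equation}
Taking $\nu=-\infty$ and $x_0=1$, and using \eqref{R1}, we obtain
\begin{equation}\label{R3}
\phi\le C\sB\,x^{-1/2}\quad\text{on }(0,\infty).
\end{equation}

\smallskip\noindent\emph{Step 2: the case $\sJ>c_1\bar\rho$.} Here $\bar\rho+\rho^2/\bar\rho+\sB\le C\sJ$. Since $e^{-\mu}\le1/\bar\rho$,
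$$k(\phi,N_\mu)\le\phi\,x+\phi\log(1+\phi/\bar\rho)+\log(1+e^{\mu-x}).$$
The last term contributes at most $CL\bar\rho$ to $\sH(\phi|N_\mu)$. By \eqref{R3} and $\log(1+t)\le\sqrt t$, the second one contributes at most
$$C\rho\,(\sB/\bar\rho)^{1/2}+C\sB\int_0^1|\log x|\,\dd x\le C\sJ .$$
For the first one, write $\phi=\phi(1-\phi)+\phi^2$ and note that $\phi x^{1/2}\le(\phi x^{3/2})^{1/3}$. By \eqref{R1},
$$\int_0^\infty\phi\,x^{3/2}\dd x\le\sB+\sB^{1/3}\rho_1\le\sB+\bar\rho\,\sB^{2/3}+\frac{\rho_1^2}{\bar\rho}\le CL\sJ+\frac{\rho_1^2}{\bar\rho}.$$
This settles the first case. From now on $\sJ\le c_1\bar\rho$, so that $|\rho-\bar\rho|\le\bar\rho/2$ and $\sB\le5\bar\rho$.

\smallskip\noindent\emph{Step 3: a matching point.} Let $x_0$ be the smallest number $\ge L/4$ such that $\phi\le\frac12$ on $[x_0,\infty)$. By \eqref{R1}, $x_0\le3L$. If $\phi(x_0)<\frac12$, then $x_0=L/4$, and \eqref{R1} gives
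$$\frac{\bar\rho}2\le\rho\le\frac{L^{3/2}}{12}+\frac{40\bar\rho}L .$$
As $\bar\rho=(L-1)^{3/2}$, this forces $L\le200$. Define $\nu\le x_0$ by $N_\nu(x_0)=\phi(x_0)$, and let $w=\theta-\theta_\nu$. We have shown that $x_0\le50$ or $\nu=x_0$.

\smallskip\noindent\emph{Step 4: Hardy inequalities.} On $[x_0,\infty)$, the function $y=\tan\theta-e^{(\nu-x)/2}$ satisfies $|w|\le|y|$, $y(x_0)=0$ and $|y'+y/2|=|\xi|/(2\cos^2\theta)\le|\xi|$. As $x_0\ge\frac14$,
$$x^{3/4}|w(x)|\le\int_{x_0}^xe^{-(x-t)/2}\big(1+4(x-t)\big)^{3/4}\,t^{3/4}|\xi(t)|\,\dd t .$$
Young's convolution inequality gives $\int_{x_0}^\infty w^2x^{3/2}\dd x\le C\sI$.

Consider now $(0,x_0)$. If $x_0\le50$, then $w^2\le C\sI\,x^{-1/2}$ by \eqref{R2}. Otherwise $\nu=x_0$, and we use $\tilde y=\cot\theta-e^{(x-\nu)/2}$, which vanishes at $x_0$. Where $|\tilde y|\le1$, we have $\cot\theta\le2$ and
$$(\tilde y^2)'=\tilde y^2-\tilde y\,\xi\,(1+\cot^2\theta)\ge-\tfrac{25}4\,\xi^2 .$$
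Integrate over the largest interval $[x_1,x_0]\subset[x,x_0]$ on which $|\tilde y|\le1$. This gives $w(x)^2\le C\min(1,\tilde y(x)^2)\le C\int_x^{x_0}\xi^2$. In both cases $\int_0^{x_0}w^2x^{1/2}\dd x\le C\sI$. Altogether,
\begin{equation}\label{R4}
\int_0^\infty w^2x^{1/2}\dd x\le C\sI,\qquad\int_0^\infty w^2(L+x)\,x^{1/2}\dd x\le CL\sI .
\end{equation}

\smallskip\noindent\emph{Step 5: conclusion.} The inequality $t\log t-t+1\le C(\sqrt t-1)^2(1+\log_+t)$ yields
$$k(\phi,N_\nu)\le Cw^2\Big(1+\log_+\frac{1-\phi}{1-N_\nu}+\log_+\frac\phi{N_\nu}\Big)\le Cw^2\big(L+x+\log(1+\phi e^{-\nu})\big).$$
If $\nu\ge0$, the last logarithm is at most $1$. If $\nu<0$, then $x_0\le50$. Moreover $\phi\le2N_\nu+2w^2$, so \eqref{R4} gives $\bar\rho/2\le2e^\nu+Cc_1\bar\rho$. We fix $c_1$ so small that this implies $\bar\rho\le8e^\nu$. By \eqref{R3}, the logarithm is then at most $C+\log_+(1/x)$. The contribution of $\log_+(1/x)$ is at most $C\sI$, because $w^2\le C\sI x^{-1/2}$ on $(0,x_0)$ and $x_0\ge\frac14$. In all cases, $\nu$ is finite and $\sH(\phi|N_\nu)\le CL\sI$.

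Define $\nu_*$ by $n(\nu_*)=\rho$. For every $s\in\R$, we have $\sH(\phi|N_s)=\sH(\phi|N_{\nu_*})+\sH(N_{\nu_*}|N_s)$. Using this with $s=\nu$ and with $s=\mu$,
$$\sH(\phi|N_\mu)\le\sH(\phi|N_\nu)+\sH(N_{\nu_*}|N_\mu)+\sH(N_\mu|N_{\nu_*})\le CL\sI+(\nu_*-\mu)(\rho-\bar\rho).$$
Between $\mu$ and $\nu_*$ one has $n'\ge c\bar\rho/L$. Hence the last term is at most $CL(\rho-\bar\rho)^2/\bar\rho$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lsi}}
Write $\ep G_b(v)=N_\mu(b|v|^2/2)$. For $\omega\in\Sp^2$, set
$$\phi_\omega(x)=\ep f\big(\sqrt{2x/b}\;\omega\big),\qquad r_j(\omega)=\int_0^\infty f(r\omega)\,r^{2+j}\dd r\quad(j=0,1).$$
The means of $r_0$ and $r_1$ on $\Sp^2$ are $\bar r_0=1/4\pi$ and $\bar r_1=m_1/4\pi$. The Sobolev-Poincar\'e inequality on $\Sp^2$ gives
$$\|r_j-\bar r_j\|_{L^2(\Sp^2)}\le C\|\nabla r_j\|_{L^1(\Sp^2)}\le CA .$$

The function $\arcsin\sqrt{\ep f}$ belongs to $H^1$, with gradient $\frac12\sqrt{\ep F}\,X$. Thus Lemma \ref{lem:ray} applies to $\phi_\omega$ for a.e.\ $\omega$. With $\kappa=\sqrt2\,b^{-3/2}\ep^{-1}$, a change of variables gives
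$$\kappa\bar\rho=\frac1{4\pi},\qquad\kappa\rho=r_0,\qquad\frac{\kappa\rho_1^2}{\bar\rho}=2\pi b\,r_1^2,\qquad\kappa\sI=\frac1{2b}\int_0^\infty F\,\big((X+bv)\cdot\omega\big)^2r^2\dd r .$$
In particular $L\le Cb$, and
$$\kappa\int_{\Sp^2}\sJ\,\dd\omega\le CT,\qquad T:=\frac1b\int F|X+bv|^2+A^2 .$$
By Markov's inequality, the set $\Omega=\{\omega\,;\,\sJ>c_1\bar\rho\}$ has measure at most $CT$. Consequently,
$$\HH(f|G_b)=\kappa\int_{\Sp^2}\sH(\phi_\omega|N_\mu)\,\dd\omega\le CbT+Cb\int_\Omega r_1^2\,\dd\omega\le CbT+Cb\,\big(A^2+m_1^2T\big).$$
This proves the proposition. \qed

\section{Entropy/Entropy production and the spectral gap}\label{sec:cerc}

\begin{proof}[Proof of Theorem \ref{th:cerc}]
We show that $\tau\HH(f|\M)\le CD$. By Jensen's inequality, $H(f)\le3\log\|f\|_{L^{3/2}}$. Hence Lemma \ref{lem:M}(ii) and Proposition \ref{prop:conc} give $\HH(f|\M)\le C\log K$. This is enough if $D\ge c_0$.

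Assume $D\le c_0$. Then
\begin{equation}\label{Htau}
\HH(f|\M)\le C\tau .
\end{equation}
Indeed, this is the previous bound if $\ep\le\es/8$, and it follows from Lemma \ref{lem:M}(iii) otherwise. Let $G=G_b(\cdot-u)$. Propositions \ref{prop:small} and \ref{prop:lsi}, the latter applied to $f(\cdot+u)$, show that $\HH(f|G)\le CbD$.

On functions $g$ of mass one with $0\le g\le\ep^{-1}$, the quantity $\HH(g|G)\ge0$ differs from $\frac b2\int g|\tv|^2-\Sc(g)$ by a constant. Since $\int f|\tv|^2\ge3$, every such $g$ satisfies
\begin{equation}\label{gibbs}
\frac b2\Big(3-\int g|\tv|^2\Big)+\Sc(g)-\Sc(f)\le\HH(f|G)\le CbD .
\end{equation}
We use two competitors. The choice $g=\M(\cdot-u)$ gives
\begin{equation}\label{first}
\HH(f|\M)\le CbD .
\end{equation}
Next, let $g$ be uniform on $B(u,R)$, with $R^2=5\max\{(\ep/\es)^{2/3},\frac14\}$. Then $g\le\ep^{-1}$ and $3-\int g|\tv|^2=3-\frac35R^2\ge2\tau^2$. Moreover $\Sc(f)-\Sc(g)\le\Sc(\M)-\Sc(g)\le C\tau$, by Lemma \ref{lem:M}(ii) if $\ep\le\es/8$ and by Lemma \ref{lem:M}(iii) otherwise. Thus \eqref{gibbs} gives
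\begin{equation}\label{second}
b\tau^2-C_1\tau\le CbD
\end{equation}
with $C_1$ numerical. If $b\le2C_1/\tau$, we conclude from \eqref{first}. If $b>2C_1/\tau$, then \eqref{second} gives $\tau^2\le CD$, and we conclude from \eqref{Htau}.
\end{proof}

\begin{rmq}
Section \ref{sec:fisher} also applies when $\ep=0$. Then $b=1$, $u=0$, and only Case 1 occurs in Proposition \ref{prop:conc}. With Gross's inequality in place of Proposition \ref{prop:lsi}, we obtain \eqref{cerc} for the classical Landau operator, with a constant depending only on $\varrho$ and $E$. Compare with \cite{DV2,ABDL,D24}.
\end{rmq}

\begin{proof}[Proof of Theorem \ref{th:gap}]
The first inequality is Theorem \ref{th:cerc}. Let $h\in C_c^\infty$ with $\mathbb Ph=0$. For small $t$, the function $f_t=\M+t\,\mM h$ belongs to $\Y$, and its field $X$ equals $-\beta v+t\nabla h+O(t^2)$ with a compactly supported error. Hence
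$$\mathscr D(f_t)=t^2\mathcal D(h)+O(t^3),\qquad\HH(f_t|\M)=\frac{t^2}2\|h\|_{L^2(\mM)}^2+O(t^3),$$
which gives the second inequality.

For the third one, take $h=v_1v_2$. Then $\mathbb Ph=0$, $\|h\|^2_{L^2(\mM)}=\frac1{15}\int\mM|v|^4$ and $\mathcal D(h)\le C\int\mM\int\mM|v|^{4+\g}$. Since $\nabla\M=-\beta v\,\mM$, we have $\beta\int\mM|v|^{s+2}=(s+3)\int\M|v|^s$. By Lemma \ref{lem:M}(i), it follows that $\gap\le C\int\mM$. Finally $\int\mM\le\min(1,\Sc(\M))\le C\tau$, by $1-p\le-\log p$ and Lemma \ref{lem:M}(iii).
\end{proof}

\section{Quantitative convergence to equilibrium}\label{sec:relax}

We use the following result, which is contained in \cite[Theorems 1.3 and 2.6]{ABL} and builds on \cite{Bag}.

\begin{theo}\label{th:ABL}
Let $\g\in(0,1]$, let $f_0$ satisfy \eqref{hyp}, and let $\ep\in(0,\ep_0]$. Then \eqref{LFD} has a solution which preserves the Pauli bound, the mass, the momentum and the energy, and satisfies $\Sc(f(t))\ge\Sc(f_0)$. It is a smooth function of $t>0$ with values in the Schwartz class. For all $t_0>0$, $k$ and $s$, the quantity $\sup_{t\ge t_0}\|f(t)\|_{H^k_s}$ is bounded independently of $\ep$. If $f_0$ is a Schwartz function, one may take $t_0=0$.
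\end{theo}

\begin{proof}[Proof of Theorem \ref{th:relax}]
The second bound in \eqref{decay} follows from the first one and Lemma \ref{lem:M}(i).

\smallskip\noindent\emph{Step 1: regular solutions.} For $\eta>0$, let $s_\eta$ vanish at $0$ and $\ep^{-1}$, with $s_\eta''(r)=-1/(r(1-\ep r)+\eta)$. As $\eta\downarrow0$, $s_\eta$ increases to the density of $\Sc$. For $t>0$,
$$\frac\dd{\dd t}\int s_\eta(f)=\int\frac{(a*F)\nabla f\cdot\nabla f}{F+\eta}-\int\frac F{F+\eta}\,(\bm b*f)\cdot\nabla f .$$
We integrate in time and let $\eta\to0$, by monotone and dominated convergence. Since
$$\mathscr D(f)=\int F\,(a*F)X\cdot X-\int(\bm b*f)\cdot\nabla f,$$
we obtain $\frac\dd{\dd t}\HH(f|\M)=-\mathscr D(f)$ on $(0,\infty)$. Theorem \ref{th:cerc} and the bound $\Sc(f(t))\ge\Sc(f_0)$ now give \eqref{decay}.

\smallskip\noindent\emph{Step 2: approximation of $f_0\in\Y$.} Choose $g_n\in C_c^\infty$ with $0\le g_n\le\ep^{-1}$ and $\|g_n-f_0\|_{L^1_2}\le n^{-2}$. Fix $0\le\chi\in C_c^\infty$, $\chi\not\equiv0$, and set
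$$f_0^n=\big(1-\tfrac1n\big)g_n+\tfrac1n\M+\chi\,\pi_n .$$
Here $\pi_n$ is the combination of $1,v,|v|^2$, with coefficients $O(n^{-2})$, which restores the mass, momentum and energy. For large $n$, $f_0^n$ is a Schwartz function in $\Y$ and satisfies \eqref{hyp}. Also $f_0^n\to f_0$ in $L^1_2$. The density of $\Sc$ at $f$ is at most $f|v|^2+\ep^{-1}e^{-|v|^2}$, so $\Sc(f_0^n)\to\Sc(f_0)$. Let $f^n$ be the corresponding regular solutions.

\smallskip\noindent\emph{Step 3: tails.} We follow the moment computation of \cite{DV1,Bag}; see \cite{FH} for finite energy data when $\ep=0$. By the de la Vall\'ee Poussin lemma, there is a smooth convex $\Phi$ with $\Phi(0)=0$ and $\sup_n\int f_0^n\Phi(|v|^2)<\infty$, such that $\Phi'$ is concave and $\varpi(v)=\Phi'(|v|^2)$ satisfies $1\le\varpi\le C\jv$ and $\varpi\to\infty$. Concavity gives $r\Phi''\le\Phi'$ and $r\Phi'\le2\Phi$. Dropping the index $n$, \eqref{weak} yields
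\begin{align*}
\frac\dd{\dd t}\int f\,\Phi(|v|^2)&=4\iint fF_*|z|^\g\Big[(|v_*|^2-v\cdot v_*)(\varpi-\varpi_*)+|v\times v_*|^2\Phi''(|v|^2)\Big]\\
&\le4\iint fF_*|z|^\g\Big[-|v_*|^2\varpi_*+2|v_*|^2\varpi+|v||v_*|(\varpi+\varpi_*)\Big].
\end{align*}
Let $A_n=\int f\jv^2\varpi$ and $B_n=\int F\jv^{2+\g}\varpi$. We use $|v_*|^\g-|v|^\g\le|z|^\g\le\jv^\g\langle v_*\rangle^\g$ and $\g\le1$. The first term is at most $-cB_n+CA_n$, and the third one is at most $CA_n$. The second one is at most $C\int F\jv^{2+\g}\le\delta B_n+C_\delta$ for any $\delta>0$. By Gronwall's lemma,
\begin{equation}\label{tails}
\sup_n\Big(\sup_{[0,T]}A_n+\int_0^TB_n\,\dd t\Big)<\infty\qquad\text{for all }T>0 .
\end{equation}

\smallskip\noindent\emph{Step 4: compactness.} The bracket in \eqref{weak} is bounded by $C_\varphi(\jv^2+\langle v_*\rangle^{2+\g})$. By \eqref{tails}, the maps $t\mapsto\int f^n\varphi$ are therefore equicontinuous. Along a subsequence, $f^n(t)\rightharpoonup f(t)\in\Y$ weakly in $L^1_2$ for every $t$.

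Apply \eqref{line} with $\eta=|h|^{1/3}\le1$, and use the Pauli bound in the tube $\{d_\ell\le2\eta\}$. We get
$$\int_{B(0,R)}|f^n(t,v+h)-f^n(t,v)|\,\dd v\le C_R\,\ep^{-1}|h|^{2/3}+C|h|^{1/2}\big(8+\mathscr D(f^n(t))\big)^{1/2}.$$
Since $\int_0^\infty\mathscr D(f^n)\,\dd t\le\Sc(\M)$, mollifications of $f^n$ in $v$ approximate $f^n$ in $L^1_{\rm loc}([0,\infty)\times\R^3)$ uniformly in $n$. Each mollification converges pointwise and boundedly, so $f^n\to f$ in $L^1_{\rm loc}$. By \eqref{tails}, $f^n\to f$ in $L^1(0,T;L^1_2)$ and $F^n\to F$ in $L^1(0,T;L^1_{2+\g})$. We can thus pass to the limit in \eqref{weak}. Finally, \eqref{decay} passes to the limit because $\HH(\cdot|\M)$ is weakly lower semicontinuous.
\end{proof}

\section{Convergence at the rate of the spectral gap}\label{sec:rate}

In this section, constants may depend on $f_0$ and $\g$, but not on $\ep\in(0,\ep_0]$; see Lemma \ref{lem:M}(iv). The gap \eqref{defgap} concerns a Gaussian weight, while the solution is controlled with polynomial weights. In \cite{Car,ABL}, this mismatch is handled by the enlargement method of \cite{GMM}. We use instead a weight which is Gaussian on an expanding ball and polynomial outside.

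\subsection{The linearized operator in a truncated weight}
Write $\mM=e^{-2U}$ and $\Sigma=a*\mM$. Then $2\nabla U=\beta v(1-2\ep\M)$. Since $a(z)z=0$, we also have $\bm b*\M=-\beta\Sigma v$. Consequently $\Sigma v=\sigma v$ for a scalar function $\sigma$, and $\beta\sigma/|v|^\g\to2$ as $|v|\to\infty$, uniformly in $\ep$. Moreover $|\nabla\cdot(\Sigma\nabla U)|\le C\jv^\g$.

The linearization of \eqref{LFD} at $\M$ is $\mathscr L=\mathscr L_1+\mathscr K$, where
$$\mathscr L_1g=\nabla\cdot\big(\Sigma(\nabla g+2g\nabla U)\big),\qquad\mathscr Kg=\nabla\cdot\Big(\big(a*[(1-2\ep\M)g]\big)\nabla\M-(\bm b*g)\,\mM\Big).$$
It satisfies $-\int\mM^{-1}g\,\mathscr Lg=\mathcal D(g/\mM)$, see \cite[Section 5.1]{ABL}, and
\begin{equation}\label{Kb}
|\mathscr Kg|\le C\jv^5\,\mM\,\|g\|_{L^1_3}.
\end{equation}
Given $k\ge5$ and $R\ge1$, define the radial functions
$$\Psi=\begin{cases}U&\text{if }|v|\le R,\\U(R)+k\log(|v|/R)&\text{if }|v|>R,\end{cases}\qquad W_R=e^{2\Psi}.$$

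\begin{lem}\label{lem:weight}
There are $k$, $R_0$ and $C$ such that, for $R\ge R_0$ and every Schwartz function $g$ with zero mass, momentum and energy,
$$-\int g\,\mathscr Lg\;W_R\ge\big(\gap-CR^{-3}\big)\int g^2W_R+\int_{|v|>R}g^2W_R .$$
\end{lem}

\begin{proof}
Put $\psi=ge^\Psi$, and let $\|\cdot\|$ be the $L^2$ norm. Integrating by parts,
$$-\int g\,\mathscr L_1g\;W_R=\mathcal Q(\psi):=\int\big(\Sigma\nabla\psi\cdot\nabla\psi+V\psi^2\big),\qquad V=\sigma\Psi'(2U'-\Psi')-\nabla\cdot(\Sigma\nabla U),$$
where primes denote radial derivatives. For $R$ large, depending on $k$, and $|v|\ge R/2$, we have $U'\ge\Psi'\ge k/|v|$ and $U'\ge\beta|v|/4$. Hence $V\ge(k/4-C)|v|^\g$ in this region, with $C$ independent of $k$. We fix $k$ so that $V\ge R^\g/2$ there. Notice also that
\begin{equation}\label{W}
c\jv^{2k}\le W_R\le\min\big(\mM^{-1},Ce^{\beta R^2/2}\jv^{2k}\big),\qquad W_R\ge ce^{cR^2}\jv^{2k}\ \text{ for }|v|\ge R/2 .
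\end{equation}

Let $\alpha=\frac\pi2\min(1,(2|v|/R-1)_+)^2$, $\chi_1=\cos\alpha$ and $\chi_2=\sin\alpha$. The IMS localization formula (see \cite{CFKS}) reads
$$\mathcal Q(\psi)=\mathcal Q(\chi_1\psi)+\mathcal Q(\chi_2\psi)-\int\sigma|\nabla\alpha|^2\psi^2 .$$
Here $\sigma|\nabla\alpha|^2\le CR^{\g-2}\chi_2\le\frac14R^\g\chi_2^2+CR^{-3}$. Let $g_1=\chi_1g$. Since $\Psi=U$ on the support of $g_1$, we have $\mathcal Q(\chi_1\psi)=\mathcal D(g_1/\mM)+\int g_1\mathscr Kg_1\,W_R$. Therefore
$$-\int g\,\mathscr Lg\;W_R\ge\mathcal D(g_1/\mM)+\tfrac14R^\g\|\chi_2\psi\|^2-CR^{-3}\|\psi\|^2-\int\big(g\mathscr Kg-g_1\mathscr Kg_1\big)W_R .$$

The function $g-g_1$ is supported in $\{|v|\ge R/2\}$, so \eqref{W} gives $\|g-g_1\|_{L^1_3}\le Ce^{-cR^2}\|\psi\|$. Write $g\mathscr Kg-g_1\mathscr Kg_1=(g-g_1)\mathscr Kg+g_1\mathscr K(g-g_1)$. By \eqref{Kb} and \eqref{W}, the last integral is at most $Ce^{-cR^2}\|\psi\|^2$. The moment conditions on $g$ give $\|\mathbb P(g_1/\mM)\|_{L^2(\mM)}\le C\|g-g_1\|_{L^1_2}$. Hence, by \eqref{defgap},
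$$\mathcal D(g_1/\mM)\ge\gap\|\chi_1\psi\|^2-Ce^{-cR^2}\|\psi\|^2 .$$
It remains to choose $R_0$ with $\frac14R_0^\g\ge\gap+1$, which is possible uniformly in $\ep$ by Theorem \ref{th:gap}.
\end{proof}

\subsection{Proof of Theorem \ref{th:rate}}
The fluctuation $g=f-\M$ solves $\partial_tg=\mathscr Lg+\Gamma$. With $\hat g=(1-2\ep\M)g-\ep g^2$, the remainder is
$$\Gamma=\nabla\cdot\big((a*\hat g)\nabla g-(\bm b*g)\,\hat g-\ep(a*g^2)\nabla\M+\ep(\bm b*\M)g^2\big).$$
For $t\ge1$, all weighted Sobolev norms of $g$ are bounded, by Theorem \ref{th:ABL}. Thus, for $s$ large enough, interpolation gives
$$\|\Gamma\|_{L^2_{2k}}\le C\|g\|_{H^2_s}^2\le C\|g\|_{L^1}^{3/2}.$$
By Lemma \ref{lem:M}(ii), $\HH(f_0|\M)\le C$. Hence \eqref{decay} gives $\|g(t)\|_{L^1}\le Ce^{-\lambda_\star t/2}$, where $\lambda_\star\ge c$ because $\ep\le\ep_0<\es$.

Define $\kappa$ by $\beta\kappa=\min(4,\lambda_\star/2)$, and let $R(t)^2=R_0^2+\kappa t$ and $y(t)^2=\int g^2W_{R(t)}$. Then $\partial_t\Psi\le\frac\beta2R\dot R\,\one_{|v|>R}\le\one_{|v|>R}$. The term coming from the time dependence of the weight is thus absorbed by the last term in Lemma \ref{lem:weight}. By \eqref{W}, $\|g\|_{L^1_2}\le Cy$ and
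$$\|\Gamma\,W_R^{1/2}\|_{L^2}\le Ce^{\beta\kappa t/4}\,\|g\|_{L^1}^{1/2}\,y\le Ce^{-\lambda_\star t/8}\,y .$$
We conclude that
$$\frac12\frac\dd{\dd t}y^2\le\big(-\gap+Ct^{-3/2}+Ce^{-\lambda_\star t/8}\big)\,y^2,\qquad t\ge1 .$$
Both corrections are integrable and $y(1)\le C$, so $y(t)\le Ce^{-\gap t}$ for $t\ge1$. For $t\le1$, simply $\|g\|_{L^1_2}\le8$. \qed

\appendix

\section{Bounds on Fermi-Dirac statistics}\label{app}

We write $\asymp$ for two-sided bounds with numerical constants.

\begin{lem}\label{lem:fermi}
For $\nu\in\R$ and $-\frac12\le\alpha\le3$, one has $\int_0^\infty N_\nu\,x^\alpha\dd x\asymp\min(1,e^\nu)(1+\nu_+)^{\alpha+1}$. Moreover, with $n=n(\nu)$,
$$n\le e^\nu,\qquad n'\asymp\frac n{1+n^{2/3}},\qquad\int_0^\infty\log(1+e^{\nu-x})\,x^{1/2}\dd x\asymp n\,(1+n^{2/3}).$$
\end{lem}

\begin{proof}
The first claim and the bound $n\le e^\nu$ follow from $\frac12\min(1,e^{\nu-x})\le N_\nu\le\min(1,e^{\nu-x})$. In particular $1+\nu_+\asymp1+n^{2/3}$. After an integration by parts, the last two quantities equal $\frac12\int N_\nu x^{-1/2}$ and $\frac23\int N_\nu x^{3/2}$.
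\end{proof}

\begin{lem}\label{lem:M}
Let $\varrho=E=1$ and $\ep<\es$.
\begin{enumerate}
\item[(i)] $\int\M|v|^4\le C$, and $\|f-\M\|_{L^1_2}\le C\,\HH(f|\M)^{1/2}$ for $f\in\Y$.
\item[(ii)] If $g\in L^1_2$ has mass one and $0\le g\le\ep^{-1}$, then $\Sc(\M)-\Sc(g)\le H(g)+C$.
\item[(iii)] If $\ep\ge\es/8$, then $\Sc(\M)\le C\tau$.
\item[(iv)] For $\ep\le\ep_0<\es$, the number $\beta$ and the functions $\M e^{\beta|v|^2/2}$ and $\mM e^{\beta|v|^2/2}$ lie between two positive constants depending only on $\ep_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma \ref{lem:fermi}, $\int\M|v|^s\asymp((1+(\mu_\ep)_+)/\beta)^{s/2}$ for $0\le s\le4$. The case $s=2$ gives $\beta\asymp1+(\mu_\ep)_+$, whence the moment bound. Since $k(p,p')\ge(\sqrt p-\sqrt{p'})^2$,
$$\|f-\M\|_{L^1_2}=2\int(\M-f)_+\jv^2\le4\int\sqrt\M\,\big|\sqrt f-\sqrt\M\big|\jv^2\le C\,\HH(f|\M)^{1/2}.$$

(ii) As $0\le-(1-p)\log(1-p)\le p$, the number $\Sc(g)+\log\ep+H(g)$ lies in $[0,1]$. The same holds for $\M$, and $H(\M)$ is at least the entropy of the standard Maxwellian.

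(iii) Let $B$ be the centered ball of volume $\ep$. Its radius $R$ satisfies $R^2=5(\ep/\es)^{2/3}\in[\frac54,5]$. For $p\in[0,1]$ and $y\in\R$,
$$-p\log p-(1-p)\log(1-p)\le py+\log(1+e^{-y})\le(p-\one_{y<0})\,y+e^{-|y|}.$$
Taking $p=\ep\M$ and $y=(|v|^2-R^2)/\tau$, we get
$$\Sc(\M)\le\frac1\tau\int(\M-\ep^{-1}\one_B)|v|^2+C\tau=\frac3\tau\big(1-(\ep/\es)^{2/3}\big)+C\tau\le C\tau .$$

(iv) The scale invariant ratio $\ep/\es$ is a function of $\mu_\ep$ alone. It tends to $1$ as $\mu_\ep\to\infty$, because the rescaled profile converges to the Fermi ball. Hence $\mu_\ep$ is bounded above, and $\beta\asymp1+(\mu_\ep)_+$ is bounded above and below. The mass condition $\ep=4\pi\sqrt2\,\beta^{-3/2}n(\mu_\ep)$ then shows that $e^{\mu_\ep}/\ep$ is bounded above and below.
\end{proof}

\end{document}
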